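\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{result}{Main Result}

\def\EE{{\mathbb{E}}}
\def\PP{{\mathbb{P}}}
\def\OPT{{\mathrm{OPT}}}

\title{Dividing the Labor of Discovery: Fixed Rewards with Near-Optimal Makespan in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large research project finishes quickly only if researchers work on the parts they are good at and disclose what they find. When credit goes to the first to publish, they may prefer to compete for each other's problems and to withhold their solutions. Banerjee, Goel and Krishnaswamy modeled this situation as the Treasure-hunt game. For general aptitudes, their rewards support an equilibrium in which everybody works on the same subtask. Its makespan can exceed the optimum by a factor almost linear in the number $m$ of subtasks.

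We show that the loss can be made polylogarithmic, and in all equilibria at once. For every acyclic subtask-network and every positive aptitude matrix, we construct fixed rewards and a fixed order of publication under which a Nash equilibrium exists, and \emph{every} Nash equilibrium has expected makespan at most $O(\log^{11}m)$ times that of the best adaptive central planner. The game is played in arbitrarily short periods, and the factor depends neither on their length nor on the number of agents.

The guarantee holds although the agents have no stake in the completion time and can hide both their effort and their solutions. We also show that if rewards may be revised during the project, then immediate sharing and an asymptotically optimal makespan can be obtained together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Science pays for discoveries by priority: the credit goes to whoever announces a result first. Similar rules now appear on platforms where many contributors work on the lemmas of one large proof, in return for bounties or credit \cite{agenthunt,prove2me}. Such a project can waste time in two ways. Researchers can withhold solutions, so that others repeat their work. They can also choose the wrong problems. A specialist who knows that her own subtask is safe may spend her time competing for somebody else's.

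Banerjee, Goel and Krishnaswamy \cite{bgk} introduced the \emph{Treasure-hunt game} to study these effects. They found rewards that induce \emph{partial-progress sharing} (PPS), that is, immediate disclosure of every solution. They also showed that PPS minimizes the completion time when aptitudes are separable, meaning that each is the product of an agent's ability and a subtask's simplicity. In that case nobody has a comparative advantage, and it does not matter who works on what. For specialized agents their guarantee drops to a factor of $m$, the number of subtasks, and concerns one particular equilibrium. We know of no better guarantee in later work.

This paper shows that priority is compatible with a nearly optimal division of labor. We establish two assertions.
\begin{itemize}[nolistsep,noitemsep]
\item \emph{Fixed rewards and a fixed order of publication can bring the completion time within a polylogarithmic factor of the optimum, however specialized the researchers are.}
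\item \emph{The planner need not select an equilibrium, monitor effort, or rely on anybody's commitment to share.}
\end{itemize}

\subsection{A Model for Collaborative Projects with an Agenda}
\label{ssec:model}

As in \cite{bgk}, $n$ agents work on $m$ subtasks whose dependencies form an acyclic network. An agent can work on a subtask once she knows the solutions to all its predecessors. Agent $i$ solves subtask $u$ at rate $a_i(u)>0$, her \emph{aptitude} for $u$. The first agent to submit a solution to $u$ receives a reward $R_u$, fixed in advance. Each agent decides what to work on and when to submit, and maximizes her expected total reward. The \emph{makespan} is the time until all solutions are public, so it includes any time lost to withholding.

We give the planner one instrument that she does not have in \cite{bgk}.

\begin{definition}[\textbf{Agenda}]
An \emph{agenda} is a partition of the subtasks into an ordered list of \emph{stages}, such that the predecessors of each subtask lie in earlier stages. A solution is displayed to the agents as soon as it has been submitted and all earlier stages are complete.
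\end{definition}

The agenda does not change who is paid or how much. An agent may work ahead of it, submit early and win the reward. Only the display of her solution is postponed.

We make two further modeling choices. Solutions are shared only through the public display. Also, time runs in periods of arbitrarily small length $\Delta$, which makes all history-dependent strategies well defined. The exponential solving times of \cite{bgk} are recovered as $\Delta\to0$.

\subsection{Two Warmup Examples}
\label{ssec:examples}

Both examples are in continuous time and have no agenda. The first shows the cost of the known rewards.

\begin{example}[{\cite[Example 3]{bgk}}]
There are $m$ independent subtasks and $m$ agents. Agent $i$ solves subtask $i$ at rate $1$, and any other at rate $1/(m-1)$. If everyone works on her own subtask, the expected makespan is at most $1+\ln m$. In the equilibrium of \cite{bgk}, the agents attack the subtasks together, one at a time, and need expected time $m/2$.
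\end{example}

One might hope that equal rewards would send each specialist to her own subtask. They can do much worse.

\begin{example}
\label{eg:poach}
There are two independent subtasks, each with reward $1$. Agent $i\in\{1,2\}$ solves subtask $i$ at rate $1$ and the other subtask at rate $\delta$. It is a Nash equilibrium for both agents to follow PPS, and for each to work on the \emph{other's} subtask while it is open. The expected makespan exceeds $1/(2\delta)$, while the optimum is at most $3/2$.
\end{example}

\begin{proof}
By symmetry each agent expects a reward of $1$. Let $c=1/(1+\delta)$, and let agent $1$ play any strategy. Value a subtask at $0$ if agent $2$ has won it, and otherwise at $1$ if agent $1$ has solved it. Until one of these happens, value subtask $1$ at $c$ and subtask $2$ at $1-c=\delta c$. The total value starts at $1$. On either subtask, the effort of agent $1$ raises it at rate at most $\delta c$, and the effort of agent $2$ lowers it at rate at least $\delta c$. So agent $1$ cannot expect more than $1$. The first solution takes expected time $1/(2\delta)$, whereas two agents working on their own subtasks finish in expected time $3/2$.
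\end{proof}

The total reward is the same whether the project is fast or slow. A planner who wants speed must therefore obtain it from the agents' competition over shares.

\subsection{Overview of our Results}
\label{ssec:overview}

Let $\OPT$ be the expected makespan of the best adaptive planner who assigns all the work herself and makes every solution public at once.

\medskip
\noindent\textbf{The Efficiency of Fixed Rewards:} Our main result is the following (Theorems \ref{thm:main} and \ref{thm:exist}).

\begin{result}
For every acyclic subtask-network and every positive aptitude matrix, there are an agenda and fixed rewards under which a Nash equilibrium exists, and every Nash equilibrium has expected makespan at most $O(\log^{11}m)\cdot\OPT$.
\end{result}

\noindent Some comments:
\begin{itemize}[nolistsep,noitemsep]
\item \emph{Uniformity:} The implied constant is absolute. For independent subtasks the factor improves to $O(\log^5m)$.
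\item \emph{The rewards:} Within a stage, either all rewards are equal, or each subtask has a designated specialist. In the second case its reward is a constant plus the time that \emph{everybody else together} would need to solve it. Rewards fall steeply from each stage to the next.
\item \emph{Withholding:} We do not claim that agents share instantly. We show that no equilibrium can lose more than the stated factor to withholding and misallocation combined.
\end{itemize}

\medskip
\noindent\textbf{Rewards that Can Be Revised:} For comparison, we give a short argument for a planner with much more freedom (Theorem \ref{thm:flex}).

\begin{result}
If rewards may depend on the time and on the set of completed subtasks, then they can be chosen so that, in every Nash equilibrium, all agents follow PPS and the expected makespan is optimal up to a factor that tends to $1$ as $\Delta\to0$.
\end{result}

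This scheme needs a table of exponential size, and rewards that drop sharply in every period. The mechanism of Main Result 1 consists of $m$ numbers and an ordering.

\medskip
\noindent\textbf{Technical Novelty:} The equilibria in \cite{bgk} are computed by backward induction, which works because the agents move together. We bound equilibria without computing them. A specialist can quietly finish her own subtask, and then loses it only if it is taken from her in the next short window. Since the total reward is fixed, everything that other agents can gain in the \emph{entire future} is bounded by what is taken in one such window. We design stages in which those gains would be large if the stage stayed open for long. The main difficulty is that agents can hold solutions in secret and release them as punishments, so the proof must also control the value of these holdings. A separate argument, using matchings and random changes of clock, shows that every project can be divided into stages of the required kind.

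\subsection{Related Work}
\label{ssec:relwork}

Incentives to publish intermediate results have been studied mostly for sequential problems. Boyer \cite{boyer} gave an early model. Heesen \cite{heesen} proved that sharing is the unique equilibrium of a sequential game when credit is proportional to difficulty. Bergstrom, Foster and Song \cite{bergstrom} added the decision whether to participate.

The choice among problems has a separate literature. Kleinberg and Oren \cite{kleinberg} redesign credit to obtain efficient choices in a one-shot model. Bryan and Lemus \cite{bryan}, and Hopenhayn and Squintani \cite{hopenhayn}, show that racing distorts the direction of research. Our result bounds the unavoidable cost of such distortions when the goal is to finish a given project. Summing the gains from unilateral deviations is the usual route to price-of-anarchy bounds \cite{roughgarden}, although here the objective does not enter the utilities.

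The central planner's problem is known as multiprocessor scheduling under uncertainty \cite{malewicz}. Lin and Rajaraman \cite{lin} and Crutchfield et al.\ \cite{crutchfield} give polylogarithmic approximations for independent jobs, chains and forests. Their results do not cover general networks, so we prove what we need in Section \ref{sec:dag}. There we borrow the accounting by probability mass from \cite{lin}, the rounding of extreme points from \cite{lst}, and the splitting of a schedule at midpoints from \cite{augustine}. The moment bound for our random clocks follows the pattern of Feige's analysis of random embeddings for bandwidth \cite{feige}.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:stage} bounds the equilibrium duration of two kinds of stages. Section \ref{sec:dag} divides a general project into such stages. Section \ref{sec:poa} proves Main Result 1, and Section \ref{sec:discussion} discusses its assumptions. Main Result 2 is proved in Section \ref{sec:additional}.

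\section{The Treasure-Hunt Game on a Single Stage}
\label{sec:stage}

\subsection{Extensive-Form Representation of the Game}
\label{ssec:game}

\begin{itemize}[nolistsep,noitemsep]
\item \textbf{Task Structure:} There are $n\ge2$ agents, $m\ge2$ subtasks and an agenda. We write $u\prec v$ if $u$ is a direct or indirect predecessor of $v$.
\item \textbf{System Dynamics:} Let $p_i(u)=\Delta\,a_i(u)>0$, where $\Delta$ is small enough that $\sum_ip_i(u)\le1$ for all $u$. In each period, an agent may attempt one subtask whose predecessors she has solved or seen displayed. An attempt by $i$ on $u$ succeeds with probability $p_i(u)$. She then submits any set of solutions that she has found so far.
\item \textbf{Rewards:} The first agent to submit $u$ \emph{wins} it and receives $R_u>0$. Ties within a period are broken by a uniformly random ordering of the agents. There is no discounting.
\item \textbf{Information Structure:} The \emph{current stage} is the first one containing a subtask that has not been won. At the end of each period, the winning submissions of the current and earlier stages are displayed, with their authors and times. An agent observes the display, her own actions and the outcomes of her own attempts, and nothing else.
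\item \textbf{Strategy Space:} A strategy is an arbitrary randomized function of these observations.
\end{itemize}

\medskip
The makespan $T$ is the period in which the last subtask is won, and $\OPT$ is also measured in periods. To compare different plays of the game, we let the outcome of each attempt be decided by a coin indexed by the agent, the subtask and the period. These coins, the tie-breaking orders and the agents' private random choices are all independent.

\subsection{Contested Stages and Specialist Stages}
\label{ssec:stages}

Multiplying all rewards by a common factor does not change the equilibria. When discussing one stage, we choose the unit so that its rewards are as in the following definitions.

\begin{definition}[\textbf{Contested Stage}]
A stage $A$ is \emph{contested with scale $K\in\mathbb N$} if each $u\in A$ has two \emph{crews} of agents, the $2|A|$ crews are pairwise disjoint, and each crew $C$ of $u$ satisfies $\sum_{j\in C}p_j(u)\ge1/K$. All its rewards equal $1$.
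\end{definition}

\begin{definition}[\textbf{Specialist Stage}]
\label{def:special}
Let $L\in\mathbb N$ and $K=1000L$. Suppose that each $u\in A$ has an \emph{owner} $o(u)$, and that the owners are distinct. Call the other agents \emph{outsiders}. Set
\[
\sigma_u=\sum_{j\ne o(u)}p_j(u),\qquad R_u=K+\frac1{\sigma_u},\qquad w_j(u)=p_j(u)R_u .
\]
With these rewards, $A$ is a \emph{specialist stage with scale $K$} if for some $\tau\in[\frac1{4m},1]$:
\begin{enumerate}[label=(S\arabic*),nolistsep,noitemsep]
\item $p_{o(u)}(u)\ge1/L$ and $(1-p_{o(u)}(u))^L\le\frac1{4000m}$ for all $u\in A$;
\item $w_{o(v)}(u)\le2\tau$ for all distinct $u,v\in A$;
\item there are numbers $y_j(u)\ge0$, for outsiders $j$ and $u\in A$, with $\sum_uy_j(u)\le1$ for each $j$ and $\sum_jy_j(u)\min\{1,w_j(u)\}\ge\tau$ for each $u$.
\end{enumerate}
\end{definition}

The number $w_j(u)$ is the reward that $j$ expects from one attempt on $u$. So (S2) and (S3) say that the outsiders can threaten every subtask about as strongly as any owner is tempted by the subtasks of others.

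\begin{theorem}
\label{thm:stage}
Let $A$ be a contested or specialist stage with scale $K$, and let the rewards of all later stages total at most $\varepsilon=\frac1{25m}$. Consider a Nash equilibrium in which the earlier stages are completed almost surely. Then the expected duration of $A$ is finite, and is at most
\[
O(K\log m)+\frac{\EE[T]}{2m}.
\]
\end{theorem}

Fix such an equilibrium for the rest of this section. \emph{Date $0$} is the end of the period in which the earlier stages are completed, or the start of the game if there are none. \emph{Date $t$} is $t$ periods later. From date $0$ on, every agent may attempt every subtask of $A$. Let $S_t$ be the set of subtasks of $A$ not won by date $t$, and let $s(t)=\EE|S_t|$. The set $S_t$ is publicly known, and $s$ is non-increasing. The \emph{duration} of $A$ is $\min\{t:S_t=\emptyset\}$.

If $S_t\neq\emptyset$, let $\Pi_i(t)$ be the total reward that $i$ receives from $S_t$ and from the later stages. Otherwise let $\Pi_i(t)=0$. Writing $R(S)=\sum_{u\in S}R_u$, we have
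\begin{equation}
\label{eq:pie}
\sum_i\Pi_i(t)\le R(S_t)+\varepsilon|S_t| .
\end{equation}
Suppose that $i$ changes her strategy from date $t$ on, on an event that she can recognize at that date and on which $S_t\ne\emptyset$. Her rewards from earlier stages and from $A\setminus S_t$ are already settled. The Nash condition therefore gives:
\begin{quote}
$(*)$ \emph{On that event, the expected reward that she collects from $S_t$ by deviating is at most the expectation of $\Pi_i(t)$.}
\end{quote}
All probabilities below refer to equilibrium play, unless we say otherwise.

\begin{lemma}
\label{lem:quiet}
For every agent $j$, subtask $u\in A$, date $t$ and integer $k\ge1$,
\[
\EE\,\Pi_j(t)\ge R_u\bigl(1-(1-p_j(u))^k\bigr)\cdot\PP\bigl[u\in S_{t+k},\text{ and $j$ wins nothing in $S_t\setminus S_{t+k}$}\bigr].
\]
\end{lemma}

\begin{proof}
If $u\in S_t$, let $j$ attempt $u$ in every period, submit it when she succeeds, and submit nothing before. Couple this play with equilibrium play, using fresh coins for her new attempts and the same randomness for everything else. Consider the event in the statement. Her equilibrium submissions in these $k$ periods either lose or belong to later stages, so omitting them does not change the display. The others therefore act as in equilibrium until she submits $u$, and none of them submits it first. She wins $u$ if one of her $k$ fresh coins succeeds, and these coins are independent of the event. Now apply $(*)$.
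\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stage} for contested stages]
Apply Lemma \ref{lem:quiet} with $k=2K$ to each crew member and her crew's subtask. Within one crew $C$ of $u$,
\[
\sum_{j\in C}\bigl(1-(1-p_j(u))^{2K}\bigr)\ge1-\prod_{j\in C}(1-p_j(u))^{2K}\ge1-e^{-2}>0.86 .
\]
The probabilities that the individual agents win something in $S_t\setminus S_{t+2K}$ sum to at most $s(t)-s(t+2K)$. Summing over all crews and using \eqref{eq:pie}, we get
\[
(1+\varepsilon)s(t)\ge1.72\,s(t+2K)-\bigl(s(t)-s(t+2K)\bigr).
\]
Since $\varepsilon\le0.04$, this gives $s(t+2K)\le\frac34s(t)$. The expected duration is at most $\sum_{t\ge0}\min\{1,s(t)\}=O(K\log m)$.
\end{proof}

\subsection{Progress in a Specialist Stage}
\label{ssec:special}

Call an agent \emph{active} at date $t$ if she owns a subtask in $S_t$, and \emph{free} otherwise. There are $|S_t|$ active agents, and outsiders are always free. A \emph{rival} for $u$ is any agent other than $o(u)$. We track four quantities:
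\begin{align*}
Y(t)&=\EE\sum_{i\text{ free at date }t}\Pi_i(t),\\
B(t,t')&=\sum_{u\in A}R_u\,\PP[u\in S_t\setminus S_{t'},\text{ and a rival wins it}],\\
H(t)&=\sum_{u\in A}R_u\,\PP[u\in S_t,\text{ and a rival has solved it by date }t],\\
H^*(t)&=\sum_{u\in A}R_u\,\PP[u\in S_{t+L},\text{ and a rival active at date $t$ has solved it by date }t].
\end{align*}
Thus $B$ is the value taken from owners, and $H$ is the value that rivals hold in secret. The first lemma says that the free agents gain a lot if the stage stays open.

\begin{lemma}
\label{lem:outsiders}
$\tau K\,s(t+K)\le3Y(t)$.
\end{lemma}

\begin{proof}
Let $j$ be an outsider and $u\in A$. Since $R_u\ge K$,
\[
R_u\bigl(1-(1-p_j(u))^K\bigr)\ge\tfrac12R_u\min\{1,Kp_j(u)\}\ge\tfrac K2\min\{1,w_j(u)\}.
\]
Every reward in $A$ is at least $K$, so $j$ wins something in $S_t$ with probability at most $\EE\,\Pi_j(t)/K$. Lemma \ref{lem:quiet} now gives
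\[
\EE\,\Pi_j(t)\ge\tfrac K2\min\{1,w_j(u)\}\,\PP[u\in S_{t+K}]-\tfrac12\EE\,\Pi_j(t).
\]
Move the last term to the left, multiply by $y_j(u)$, sum over $u$ and $j$, and use (S3).
\end{proof}

The next lemma is the core of the proof. It bounds all these future gains by the owners' losses in one window of length $L$, up to small errors.

\begin{lemma}
\label{lem:owners}
$Y(t)+H^*(t)\le2B(t,t+L)+0.003\,\bigl(H(t)+\tau K\,s(t)\bigr)$.
\end{lemma}

\begin{proof}
Fix $u\in A$ and its owner $i$. We call the $L$ periods after date $t$ the \emph{window}, and we count periods from date $t$.

Define the \emph{muted play} to be equilibrium play, except that every attempt by $i$ on $A\setminus\{u\}$ in the window fails. By (S2), such an attempt normally succeeds with probability at most $2\tau/K\le2/K$. Also $(1-2/K)^L\ge0.998$. This has two consequences.
\begin{enumerate}[label=(\alph*),nolistsep,noitemsep]
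\item Given any history up to date $t$, the two plays agree through the window with probability at least $0.998$.
\item Each history of the muted play through the window has at least $0.998$ times its muted probability in equilibrium play.
\end{enumerate}

\smallskip
\noindent\emph{The deviation.} Let $X$ be the first period after date $t$ in which the coin of $i$ for $u$ succeeds. It is geometric, and independent of the past and of all other coins. If $u\in S_t$, agent $i$ attempts $u$ in periods $1,\dots,X$. Meanwhile she simulates her equilibrium strategy. She feeds it the real display, failure for attempts on $A\setminus\{u\}$, the real outcome for attempts on $u$, and simulated outcomes for attempts outside $A$. Before period $\min\{X,L\}$, she copies its submissions in $A$; these are solutions that she really has. In period $\min\{X,L\}$ she submits all her solutions in $A$. If $X>L$, she also submits $u$ in period $X$.

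Couple this with the muted play, using her unused coins as the simulated outcomes. Submissions outside $A$ are not displayed while $A$ is open. Hence, up to and including period $\min\{X,L\}$, and as long as $A$ is open, all other agents act exactly as in the muted play.

\smallskip
\noindent\emph{Her own subtask.} She fails to win $u$ only if a rival wins it in some period $r\le X$. If $r\le L$, the same rival wins it in the muted play, because her real submissions in period $r$ include the simulated ones. By (b), this has probability at most twice the probability that a rival wins $u$ during the window in equilibrium.

If $r>L$, then $X>L$. In addition, either a rival had solved $u$ by date $t$, or some rival's coin for $u$ succeeds in periods $1,\dots,X$. By (S1), $\PP[X>L]\le\frac1{4000m}\le0.001\tau$ and $\EE[X\mid X>L]\le2L$. Since $R_u\min\{1,2L\sigma_u\}\le K+2L\le2K$, the expected loss in this case is at most
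\[
0.001\tau\Bigl(R_u\,\PP[u\in S_t,\text{ and a rival has solved it by date }t]+2K\,\PP[u\in S_t]\Bigr).
\]
Sum over $u$, with each owner making her own deviation. The owners collect from their own subtasks at least
\begin{equation}
\label{eq:own}
\EE\,R(S_t)-2B(t,t+L)-0.001\,H(t)-0.002\,\tau K\,s(t).
\end{equation}

\noindent\emph{Her secret solutions.} For $v\in A\setminus\{u\}$, let $E_{iv}$ be the event that $v\in S_t$ and that $i$ is the lowest-numbered active rival who has solved $v$ by date $t$. Suppose that $E_{iv}$ holds, that $v\in S_{t+L}$ in equilibrium, and that the muted and equilibrium plays agree through the window. Then nobody submits $v$ in the window of the muted play, so in her deviation $i$ wins $v$ in period $\min\{X,L\}$. By (a), she wins $v$ with probability at least
\[
\PP[E_{iv},\,v\in S_{t+L}]-0.002\,\PP[E_{iv}].
\]
For each $v$ the events $E_{iv}$ are disjoint. So the owners collect at least $H^*(t)-0.002\,H(t)$ in addition to \eqref{eq:own}.

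\smallskip
By $(*)$, the sum of these two amounts is at most $\EE\sum_{i\text{ active}}\Pi_i(t)$. By \eqref{eq:pie}, that is at most $\EE\,R(S_t)+\varepsilon s(t)-Y(t)$. Since $\varepsilon\le\tau\le0.001\,\tau K$, the lemma follows.
\end{proof}

The last lemma shows that the same quantities control the losses and secret holdings at later dates.

\begin{lemma}
\label{lem:holdings}
For $t'\ge t+L$,
\[
B(t,t')+H(t')\le Y(t)+H^*(t)+B(t,t+L)+2\tau(t'-t)\,s(t).
\]
\end{lemma}

\begin{proof}
The left side is the expected total reward of those $v\in S_t$ for which some rival $j$ either wins $v$ by date $t'$, or has solved $v$ by date $t'$ while $v\in S_{t'}$. There are three cases.

\emph{Case (i): $j$ is free at date $t$.} She can follow her equilibrium strategy, except that in the period ending at date $t'$ she submits all her solutions in $A$. This wins her every such $v$. By $(*)$, these subtasks contribute at most $Y(t)$.

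\emph{Case (ii): $j$ is active at date $t$ and has solved $v$ by then.} Either $v\in S_{t+L}$, or a rival wins $v$ by date $t+L$. These subtasks contribute at most $H^*(t)+B(t,t+L)$.

\emph{Case (iii): $j$ is active at date $t$ and solves $v$ later.} By (S2), each of the $|S_t|$ active agents solves subtasks of other owners worth at most $2\tau$ per period in expectation. These contribute at most $2\tau(t'-t)s(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stage} for specialist stages]
For $\ell\ge0$ put $t_\ell=2K\ell$ and
\[
\alpha_\ell=\max_{t_\ell\le t\le t_\ell+K}\bigl(B(t_\ell,t)+H(t)\bigr),\qquad\beta_\ell=\tau K\,s(t_\ell).
\]
We show that $\Phi_\ell=\alpha_\ell+24\beta_\ell$ halves at each step.

Divide the dates from $t_\ell$ to $t_\ell+K$ into $1000$ windows of length $L$. One of them, starting at a date $t$, has $B(t,t+L)\le0.001\alpha_\ell$. Also $H(t)\le\alpha_\ell$ and $\tau Ks(t)\le\beta_\ell$. Lemma \ref{lem:owners} gives
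\[
Y(t)+H^*(t)\le0.005\alpha_\ell+0.003\beta_\ell .
\]
Since $t+K\le t_{\ell+1}$, Lemma \ref{lem:outsiders} gives
\[
\beta_{\ell+1}\le0.015\alpha_\ell+0.009\beta_\ell .
\]
For $t_{\ell+1}\le t'\le t_{\ell+1}+K$ we have $B(t_{\ell+1},t')\le B(t,t')$ and $L\le t'-t\le3K$. So Lemma \ref{lem:holdings} gives
\[
\alpha_{\ell+1}\le0.006\alpha_\ell+6.003\beta_\ell .
\]
Therefore $\Phi_{\ell+1}\le0.366\alpha_\ell+6.219\beta_\ell\le\Phi_\ell/2$.

For any $\ell_0$, the expected duration is now at most
\[
2K\ell_0+\sum_{\ell\ge\ell_0}2K\,s(t_\ell)\le2K\ell_0+\frac{2^{-\ell_0}\Phi_0}{6\tau}\le2K\ell_0+m\,2^{-\ell_0}\Phi_0 .
\]
This is finite because $\alpha_0\le R(A)$.

For the stated bound, note that $u$ contributes to $\alpha_0$ only if a rival solves it by period $T$. This has probability at most $\min\{1,\sigma_u\EE[T]\}$, so $u$ contributes at most $K+\EE[T]$. Together with $\beta_0\le mK$, this gives $\Phi_0\le m(25K+\EE[T])$. Take $\ell_0=\lceil\log_2(2m^3)\rceil$.
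\end{proof}

\section{Agendas for General Acyclic Subtask-Networks}
\label{sec:dag}

We now show that every project can be divided into stages to which Theorem \ref{thm:stage} applies. Incentives play no part in this section.

\begin{theorem}
\label{thm:agenda}
Every project has an agenda of contested and specialist stages whose scales sum to $O(\log^{10}m)\cdot\OPT$. If the subtasks are independent, the sum is $O(\log^4m)\cdot\OPT$.
\end{theorem}

We refine the project three times: into sets of mutually independent subtasks, then into rounds with disjoint teams, and finally into stages.

\subsection{Removing the Dependencies}

The \emph{load} $F(A)$ of a set $A$ of subtasks is the least $F$ for which there are $x_{iu}\ge0$ with
\begin{equation}
\label{eq:lp}
\sum_ip_i(u)x_{iu}\ge1\quad(u\in A),\qquad\sum_{u\in A}x_{iu}\le F\quad(i\in[n]).
\end{equation}

\begin{lemma}
\label{lem:antichains}
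There is an agenda whose stages have total load $O(\log^6m)\cdot\OPT$. If the subtasks are independent, the agenda with a single stage has load at most $\OPT$.
\end{lemma}

\begin{proof}
For the second claim, let $x_{iu}$ be the expected number of attempts by $i$ on $u$ under an optimal policy. This satisfies \eqref{eq:lp} with $F=\OPT$.

The first claim is harder because a single run of the policy may solve some subtasks by luck, with very little work. We superimpose several runs.

\smallskip
\noindent\emph{Step 1: Sample runs.} In a run of an optimal policy, the \emph{mass} of $u$ is the sum of $p_i(u)$ over all attempts on $u$. The chance that $u$ is solved in a period is at most the mass it receives in that period. Sum this over the periods at whose end its accumulated mass is below $1/2$. We find that the final mass is below $1/2$ with probability at most $1/2$. By Markov's inequality, the run is longer than $D=4\,\OPT$ with probability at most $1/4$.

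So among $\lceil4\ln(2m)\rceil$ independent runs, with positive probability, each subtask has mass at least $1/2$ in some run of length at most $D$. Fix runs $1,\dots,k$ of length at most $D$, with $k=O(\log m)$, and for each $u$ a run $j(u)$ in which its mass is at least $1/2$.

Regard period $t$ as the interval $(t-1,t]$. Let $b_u^j$ and $c_u^j$ be the times at which $u$ becomes available and is solved in run $j$. Then $b_u^j<c_u^j$, and $u\prec v$ implies $c_u^j\le b_v^j$.

\smallskip
\noindent\emph{Step 2: Random clocks.} Let $N=2^d$ with $m\le N<2m$, and let $h=D/N$. For each run $j$ and each dyadic subinterval $I$ of $(0,D]$ of length at least $h$, draw an independent $\xi_{j,I}$ uniformly from $(0,1)$. Define
\[
\varphi_j(z)=\sum_I\xi_{j,I}\,\bigl|I\cap(0,z]\bigr|,\qquad b_u=\sum_j\varphi_j(b_u^j),\qquad c_u=\sum_j\varphi_j(c_u^j).
\]
Each $\varphi_j$ is strictly increasing. So $b_u<c_u$, and $u\prec v$ implies $c_u\le b_v$. All these numbers lie in $[0,\Lambda]$, where $\Lambda=O(D\log^2m)$ is the least number of the form $2^eh$ that is at least $k(d+1)D$. Divide $(0,\Lambda]$ into \emph{cells} of length $h$.

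Keep only the work done on each $u$ in run $j(u)$. Move an instant $z$ of this work to
\[
\varphi_{j(u)}(z)+\sum_{j\ne j(u)}\varphi_j(b_u^j),
\]
which lies in $(b_u,c_u]$. We continue to measure amounts of work in the original units of time.

\smallskip
\noindent\emph{Step 3: Congestion.} Fix an agent $i$, a run $j$ and a cell $J$, and condition on the clocks of the other runs. For $\theta\in(0,1]$ and $t\in[N]$, let $z_t=(t-1+\theta)h$. Let $Z(\theta)$ count the $t$ such that the work of $i$ at instant $z_t$ of run $j$ is kept and moved into $J$. The total work of $i$ moved from run $j$ into $J$ is $h\bar Z$, where $\bar Z=\int_0^1Z(\theta)\,d\theta$.

Take $t_1<\dots<t_r$, put $t_0=z_0=0$, and let $\gamma_a=t_a-t_{a-1}$. If all of $t_1,\dots,t_r$ are counted, then each increment $\varphi_j(z_{t_a})-\varphi_j(z_{t_{a-1}})$ lies in a prescribed interval of length $2h$. If $\gamma_a\ge2$, then $(z_{t_{a-1}},z_{t_a}]$ contains $\gamma_a-1$ consecutive dyadic intervals of length $h$. It therefore contains a dyadic interval $I_a$ of length at least $\max\{h,\gamma_ah/8\}$.

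The variable $\xi_{j,I_a}$ enters the $a$-th increment with coefficient $|I_a|$, and enters no other increment. Conditioning on all remaining variables, we see that $t_1,\dots,t_r$ are all counted with probability at most $\prod_a16/\gamma_a$. (A factor with $\gamma_a=1$ is trivial.) Summing over the choices of $t_1,\dots,t_r$ gives
\[
\EE\binom{Z(\theta)}r\le\bigl(16(1+\ln N)\bigr)^r .
\]
With $\lambda=1/(32(1+\ln N))$, the binomial theorem gives $\EE(1+\lambda)^{Z(\theta)}\le2$. By convexity, $\EE(1+\lambda)^{\bar Z}\le2$ as well.

Now apply Markov's inequality and a union bound over the $O(m\log^3m)$ pairs $(j,J)$. With probability at least $1-\frac1{4m}$, all these pairs have $\bar Z=O(\log^2m)$. In that case agent $i$ has at most $\kappa h$ work in every cell, where $\kappa=O(\log^3m)$.

Discard the work of every agent for whom this last bound fails. Each subtask loses in expectation at most a $\frac1{4m}$ fraction of its mass, so it loses half with probability at most $\frac1{2m}$. Hence we can fix the clocks so that every subtask retains mass at least $1/4$.

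\smallskip
\noindent\emph{Step 4: Midpoints.} Let $I(u)$ be the smallest dyadic subinterval of $(0,\Lambda]$, of any length, that contains $(b_u,c_u]$. Its midpoint lies strictly between $b_u$ and $c_u$. Group the subtasks by $I(u)$, and order the groups by midpoint. If $u\prec v$, the midpoint for $u$ is smaller than that for $v$, so this is an agenda.

The retained work on the group of $I$ lies in $I$, and amounts to at most $\kappa\max\{|I|,h\}$ per agent. Multiplying it by $4$ satisfies \eqref{eq:lp}. The intervals of length at least $h$ form $O(\log m)$ levels, each of total length $\Lambda$, and there are at most $m$ groups. So the total load is at most $4\kappa\bigl(O(\Lambda\log m)+mh\bigr)=O(D\log^6m)$.
\end{proof}

\subsection{Forming Teams}

A \emph{round of length $L_0$} is a set of subtasks with pairwise disjoint \emph{teams} $N_u$ such that $\sum_{i\in N_u}p_i(u)\ge1/L_0$ for each of its subtasks $u$. Since $\sum_ip_i(u)\le1$, a nonempty round has $L_0\ge1$.

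\begin{lemma}
\label{lem:rounds}
A set $A$ with load $F$ can be partitioned into rounds of total length $O(F\log m)$.
\end{lemma}

\begin{proof}
Take an extreme point $x$ of \eqref{eq:lp}, with the constraints for the subtasks imposed as equalities. Join $i$ to $u$ when $x_{iu}>0$. No component of this graph has more edges than vertices. Otherwise $x$ could be perturbed in both directions on that component without changing any of the sums in \eqref{eq:lp}. So we can orient the edges in such a way that at most one edge leaves each vertex.

Let $N_u$ be the set of agents with an edge directed to $u$. These sets are disjoint. The subtasks with $\sum_{i\in N_u}p_i(u)x_{iu}\ge1/2$ form one round of length $2F$.

Every other subtask $u$ has an outgoing edge to an agent $i(u)$ with $p_{i(u)}(u)\,x_{i(u)u}>1/2$. Make her its team, and put $\ell_u=1/p_{i(u)}(u)$. For each agent, the numbers $\ell_u$ of her subtasks sum to at most $2F$.

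For $0\le r<\lceil\log_2m\rceil$, consider the subtasks with $F/2^r<\ell_u\le2F/2^r$. Each agent has fewer than $2^{r+1}$ of them. So they fit into $2^{r+1}$ rounds of length $2F/2^r$, of total length $4F$. The remaining subtasks have $\ell_u\le2F/m$, and we give each its own round.
\end{proof}

\subsection{Balancing Threats and Temptations}

\begin{lemma}
\label{lem:stages}
A round of length $L_0$ can be partitioned into $O(\log^2m)$ sets, each of which can be made a contested or specialist stage with scale $O(L_0\log m)$.
\end{lemma}

\begin{proof}
Put $L=\lceil3L_0\ln(4000m)\rceil$ and $K=1000L$. Suppose first that every member $i$ of the team of $u$ has $p_i(u)<1/(3L_0)$. Adding members one at a time, we can split the team into two crews, each with total probability at least $1/(3L_0)$. All such subtasks together form one contested stage.

Every other subtask has a team member $o(u)$ with $p_{o(u)}(u)\ge1/(3L_0)$. These owners are distinct and satisfy (S1). Define $\sigma_u$, $R_u$ and $w_j(u)$ as in Definition \ref{def:special}. It suffices to find, in any nonempty set $U$ of these subtasks, a stage of size $\Omega(|U|/\log m)$. Removing it and repeating exhausts them in $O(\log^2m)$ steps.

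Let $\tau_r=2^{1-r}$, and choose $\ell$ with $\frac1{4m}<\tau_\ell\le\frac1{2m}$. For $0\le r\le\ell$, let $G_r$ be the bipartite graph that joins $u\in U$ to an agent $j\ne o(u)$ when $w_j(u)\ge\tau_r$. Let $\nu_r$ be its maximum matching size. Let $G_{-1}$ have no edges, and set $\nu_{-1}=0$ and $\nu_{\ell+1}=|U|$. The differences telescope, so some $r\in\{0,\dots,\ell+1\}$ has
\[
\nu_r-\nu_{r-1}\ge\frac{|U|}{\ell+2}.
\]

By K\H{o}nig's theorem, $G_{r-1}$ has a vertex cover of size $\nu_{r-1}$. Delete each subtask that is in the cover or whose owner is in the cover. This deletes at most $\nu_{r-1}$ subtasks. Among the surviving subtasks, no owner of one is adjacent in $G_{r-1}$ to another.

\smallskip
\noindent\emph{Case (i): $r\le\ell$.} Take a maximum matching $\mu$ of $G_r$. At least $\nu_r-\nu_{r-1}$ matched subtasks survive. Say that two of them conflict if the agent matched to one is the owner of the other. Each has at most two conflicts, so there is a conflict-free set $A$ containing at least a third of them. The agents $\mu(u)$, for $u\in A$, are distinct and own nothing in $A$.

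If $r\ge1$, then $A$ is a specialist stage with $\tau=\tau_r$. The deletion gives (S2), since $\tau_{r-1}=2\tau$, and $y_{\mu(u)}(u)=1$ gives (S3). If $r=0$, then $2\le w_{\mu(u)}(u)\le Kp_{\mu(u)}(u)+1$, so $p_{\mu(u)}(u)\ge1/K$. Then $A$ is a contested stage with crews $\{o(u)\}$ and $\{\mu(u)\}$.

\smallskip
\noindent\emph{Case (ii): $r=\ell+1$.} Let $A$ consist of all surviving subtasks, and let $\tau=\tau_\ell$. The deletion gives $w_{o(v)}(u)<\tau\le\frac1{2m}$ for distinct $u,v\in A$, so (S2) holds. For each $u\in A$ we have $\sum_{j\ne o(u)}w_j(u)=\sigma_uR_u\ge1$, and hence
\[
\sum_{j\ne o(u)}\min\{1,w_j(u)\}\ge1 .
\]
The other owners contribute at most $1/2$ to this sum, so the outsiders contribute at least $1/2$. Taking $y_j(u)=1/m$ throughout gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agenda}]
Take the agenda of Lemma \ref{lem:antichains}. Replace each of its stages by the pieces given by Lemmas \ref{lem:rounds} and \ref{lem:stages}, in any order. The result is again an agenda. The two lemmas lose factors of $O(\log m)$ and $O(\log^3m)$, respectively.
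\end{proof}

\section{The Efficiency of Equilibria in the Treasure-Hunt Game}
\label{sec:poa}

We can now define the mechanism. Use the agenda of Theorem \ref{thm:agenda}, with the rewards of Section \ref{ssec:stages} in each stage. Going backwards through the agenda, multiply the rewards of each stage $A$ by a factor $\Gamma_A$ so large that the rewards of all later stages total at most $\varepsilon\Gamma_A$.

\begin{theorem}
\label{thm:main}
Under this mechanism, every Nash equilibrium has $\EE[T]=O(\log^{11}m)\cdot\OPT$. If the subtasks are independent, then $\EE[T]=O(\log^5m)\cdot\OPT$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:stage} to the stages in order. Each has finite expected duration, so the next one starts almost surely, and $\EE[T]<\infty$. The makespan is the sum of the durations, and there are at most $m$ stages. Writing $K_A$ for the scale of $A$, we get
\[
\EE[T]\le O(\log m)\sum_AK_A+\tfrac12\EE[T].
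\]
Rearrange, and apply Theorem \ref{thm:agenda}.
\end{proof}

The game has an infinite horizon and no discounting, so the existence of an equilibrium needs an argument.

\begin{theorem}
\label{thm:exist}
Under this mechanism, a Nash equilibrium exists.
\end{theorem}

\begin{proof}
The game stopped after $N$ periods is finite and has perfect recall, so it has a Nash equilibrium $\pi^N$ in behavior strategies. Pass to a subsequence along which $\pi^N$ converges to a profile $\pi$ at every information set, and the payoff of each agent $i$ converges to some $v_i$. Let $U_i$ denote her payoff in the infinite game, and let $\bar R$ be the sum of all rewards. Clearly $\sum_iv_i\le\bar R$.

The expected reward won in the first $t$ periods depends continuously on finitely many action probabilities, and rewards are nonnegative. Letting $N\to\infty$ and then $t\to\infty$ in the Nash condition gives
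\begin{equation}
\label{eq:limit}
U_i(\pi_i',\pi_{-i})\le v_i\qquad\text{for every strategy }\pi'_i .
\end{equation}

Let $\rho$ be the expected reward that is never claimed under $\pi$. Let $\rho_0$ be the part of $\rho$ that comes from the first stage that is never completed. Every reward in a stage $A$ is at least $\Gamma_A$, so $\rho\le(1+\varepsilon)\rho_0$.

Let agent $i$ follow $\pi_i$ for $t$ periods. She then stops submitting, works until she has solved all that remains of the current stage, and submits it. Consider the event that under $\pi$ the project is never completed and nothing is won after period $t$. On this event the others see the same display until she submits, so she wins all that remains of the stage. As $t\to\infty$, these events increase to the event that the project is never completed. So \eqref{eq:limit} gives $v_i\ge U_i(\pi)+\rho_0$.

Summing over the agents, $\bar R\ge\bar R-\rho+n\rho_0$. Since $n\ge2>1+\varepsilon$, this forces $\rho=\rho_0=0$. Thus $\sum_iU_i(\pi)=\bar R\ge\sum_iv_i$. By \eqref{eq:limit}, $U_i(\pi)=v_i$ for every $i$, and $\pi$ is a Nash equilibrium.
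\end{proof}

\section{Discussion}
\label{sec:discussion}

The delayed display serves one purpose. Without it, an agent's submissions on later subtasks would reveal how she spends her time, and the others could detect the deviations in Lemmas \ref{lem:quiet} and \ref{lem:owners}. If everything is displayed at once, the proof of Theorem \ref{thm:main} still applies to any equilibrium in which, almost surely, nobody submits ahead of the agenda. We have not shown that such an equilibrium always exists. What fixed rewards can guarantee with no control over publication remains open. So does the question of whether they can combine exact PPS with a polylogarithmic guarantee.

Positive aptitudes cannot be dispensed with. Suppose that $u\prec v$, that only agent $1$ can solve $u$, and that she is very slow at $v$ while agent $2$ is fast. Agent $1$ can collect both rewards by withholding $u$ until she has solved $v$. This is an equilibrium for any rewards and any agenda, and it can be arbitrarily slow. Our bound, however, does not deteriorate as positive aptitudes approach zero.

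The planner must know the aptitudes. She uses the optimal policy only through $O(\log m)$ sample runs, and the runs of any other policy give the same guarantee relative to that policy. The rewards vary exponentially across stages, and it would be useful to know whether a polynomial range suffices. We have not tried to optimize the power of the logarithm.

\section{An Additional Theorem}
\label{sec:additional}

Here there is no agenda, and every winning submission is displayed at the end of its period. Let $V$ be the optimal expected makespan in continuous time. Let $\eta=\sum_i\max_up_i(u)$, which tends to $0$ with $\Delta$. The idea, as in pivot mechanisms \cite{pivot}, is to pay for each solution in proportion to the time it saves.

\begin{theorem}
\label{thm:flex}
Suppose that $\eta<1/3$, and that a reward may depend on the period and on the set of subtasks already won. Then there are nonnegative rewards under which a Nash equilibrium exists, and in every Nash equilibrium all agents follow PPS almost surely and $\Delta\,\EE[T]\le V/(1-3\eta)$.
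\end{theorem}

\begin{proof}
For a set $M$ of remaining subtasks that is closed under successors, let $V(M)$ be the optimal expected time to finish it in continuous time. For $u$ available in $M$, let $d(M,u)=V(M)-V(M\setminus\{u\})$. This is nonnegative, because a planner can simulate work on a solved subtask.

For nonempty $M$, let $\lambda_u$ be the rate at which the optimal allocation solves $u$. Conditioning on the first success gives $\sum_u\lambda_ud(M,u)=1$. So the numbers $b_i(M)=\max_up_i(u)d(M,u)$ are positive and sum to at least $\Delta$.

Choose $\zeta\in(0,1)$ with $\zeta mV<\eta\,b_i(M)$ for all $i$ and $M$. In period $t$, with remaining set $M$, pay $\zeta^td(M,u)$ for an available subtask $u$. In all other cases pay nothing. Payoffs decay geometrically, so an equilibrium exists as a limit of equilibria of finite truncations \cite{fudenberg}.

Fix an equilibrium, and suppose inductively that nobody holds a secret solution at the start of period $t$. Measure rewards in units of $\zeta^t$. All later rewards together are worth less than $\eta b_i(M)$, and the chance that another agent succeeds in this period is at most $\eta$. Agent $i$ can therefore secure $(1-\eta)b_i(M)$. So she must attempt some $u_i$ with
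\[
p_i(u_i)\,d(M,u_i)\ge(1-2\eta)\,b_i(M).
\]
Since $p_i(u_i)\le\eta<1/3$, this implies $d(M,u_i)\ge b_i(M)$. If she succeeds, submitting earns at least $(1-\eta)b_i(M)$, which exceeds all later rewards. So she submits, and the induction continues.

Counting only the outcomes with exactly one success, the expected decrease of $V(M)$ in the period is at least
\[
(1-\eta)\sum_ip_i(u_i)\,d(M,u_i)\ge(1-3\eta)\Delta .
\]
Summing over the periods up to $T$ gives $(1-3\eta)\Delta\,\EE[T]\le V$.
\end{proof}

\end{document}
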